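\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inc}{\mathrel{\mathtt{I}}}

\begin{document}

\title{\bf A short proof that two-dimensional affine $\R$-buildings define generalized polygons with valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In this paper, we give a short proof of a theorem of Struyve and Van Maldeghem: every point of a
two-dimensional affine $\R$-building defines a valuation, with weights $|\sin(i\pi/n)|$, on the generalized
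$n$-gon at infinity. Retracting the point onto an apartment from each of the $2n$ chambers at infinity of that
apartment produces a closed Euclidean polygon, whose side lengths are proportional to the valuations. The weight
relation says that the sides of this polygon, viewed as vectors, add up to zero.
\end{abstract}

\section{Introduction}

Affine buildings and their non-discrete relatives, the $\R$-buildings, are largely governed by their spherical
buildings at infinity. This is the starting point of the classification by Jacques Tits \cite{tits} of the
irreducible ones of dimension at least three. In dimension two there is no such classification. Here the
building at infinity is a generalized polygon which need not be Moufang, and one would like to know what
additional structure it inherits.

For the discrete types $\widetilde{\mathsf{A}}_2$ and $\widetilde{\mathsf{C}}_2$, this question was answered by
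Hendrik Van Maldeghem in a series of papers (see the references in \cite{SVM1}), which led to the notion of a
\emph{generalized polygon with valuation} \cite{Mal}. Koen Struyve and Van Maldeghem \cite{SVM1} later proved,
for all types at once and without assuming discreteness, that the $n$-gon at infinity carries a valuation with
weights $|\sin(i\pi/n)|$. In \cite{SVM2} they obtained a converse for $n=3,4$, and for discrete valuations when
$n=6$.

The heart of the theorem of \cite{SVM1} is a linear relation between the $2n$ valuations in an apartment at
infinity. The original proof, the only type-free one known to us, moves the base point along a ray. It determines
how adjacent sectors intersect, and deduces the right derivative of each valuation in terms of distances in the
residues. An induction with five cases then shows that a weighted sum of these derivatives along a path depends
only on the ends of the path. Finally, one proves that the weighted sum of the valuations eventually vanishes,
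and integrates back.

In the present paper the relation is a telescoping sum. The base point determines $2n$ points $p_i$ in an
apartment, and we show that $p_i-p_{i-1}$ is the $i$th valuation times an explicit vector
(Lemma~\ref{lemma:side}). Adding these differences finishes the proof. None of the steps listed above is needed,
and we use nothing that is proved in \cite{SVM1}. Our tools are the foundational facts in
Lemma~\ref{lemma:basic}. The only one of these which \cite{SVM1} does without is the CAT(0) inequality, and
Remark~\ref{remark} shows how to avoid it as well.

The ideas involved have precedents. The points $p_i$ are the analogues of the \emph{orthogonal sets} of James
Arthur \cite{arthur} for reductive groups, and of the vertices of the \emph{pseudo-Weyl polytopes} of Joel
Kamnitzer \cite{kamnitzer}; Michael Ehrig \cite{ehrig} constructs such polytopes by retractions in an affine
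building. Lemma~\ref{lemma:side} can be read as a statement about the panel trees of Tits \cite{tits}, and
related formulae in type $\mathsf{A}_2$ are used by Anne Parreau in \cite{triples}. Our proof of that lemma
adapts the usual argument for the existence of flat sectors in CAT(0)-spaces, see \cite[Chapter~II.9]{BH}. What
we add is the observation that the weight relation is the closing condition of this polygon, together with a
direct proof which needs neither groups nor trees.

\section{Preliminaries and Main Result}

\subsection{$\R$-buildings}

Throughout, $n\ge 3$ is an integer and $\R^+=[0,\infty)$. Let $\A$ be the Euclidean plane, and let $W$ be
generated by the translations and a dihedral reflection group of order $2n$. The $n$ axes of the latter cut $\A$
into $2n$ closed cones of angle $\pi/n$. Their translates are the \emph{sectors}, and the two rays bounding a
sector are its \emph{sector-panels}. Sectors and sector-panels are both called \emph{sector-facets}, and the apex
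is called the \emph{source}.

Consider a set $\Lambda$ and a family $\cF$ of injections $\A\to\Lambda$. The images $f(\A)$, $f\in\cF$, are the
\emph{apartments}, and sector-facets of $\Lambda$ are likewise the images of those of $\A$. We call
$(\Lambda,\cF)$ a \emph{two-dimensional $\R$-building} if the following hold.
\begin{itemize}
\item[(A1)] The family $\cF$ is closed under precomposition with elements of $W$.
\item[(A2)] For $f,f'\in\cF$, the set $f^{-1}(f'(\A))$ is closed and convex, and on this set $f$ agrees with
$f'\circ w$ for some $w\in W$.
\item[(A3)] Every pair of points is contained in an apartment.
\item[(A4)] For every pair of sectors, some apartment contains a subsector of each.
\item[(A5$'$)] For every point $\xi$ of an apartment $\Sigma$, there is a retraction $\rho:\Lambda\to\Sigma$
which does not increase $\dd$ and satisfies $\rho^{-1}(\xi)=\{\xi\}$.
\end{itemize}
Here $\dd$ is the Euclidean distance measured in a common apartment; it is a metric on $\Lambda$.

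Sector-facets at finite Hausdorff distance are \emph{asymptotic}, and the class of a sector-facet is its
\emph{direction}. The directions of the sector-panels and of the sectors are the vertices and the edges
(\emph{chambers}) of the \emph{building at infinity} $\Lambda_\infty$. This is a spherical building of rank two,
whose apartments are precisely the boundaries $\Sigma_\infty$ of the apartments $\Sigma$ of $\Lambda$. We refer
to \cite{parreau} for this and for the following standard facts.

\begin{lemma}[Parreau \cite{parreau}]\label{lemma:basic}
Every $\R$-building has the following properties.
\begin{itemize}
\item[{\rm(i)}] Two asymptotic sectors have a subsector in common.
\item[{\rm(ii)}] There is exactly one sector-facet $x_\alpha$ with given direction $x$ and given source $\alpha$.
\item[{\rm(iii)}] If two sectors have the same source $\beta$, then some apartment contains a neighbourhood of
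$\beta$ in each of them.
\item[{\rm(iv)}] The metric $\dd$ is {\rm CAT(0)}. In particular, if $\sigma,\sigma'$ are geodesic rays of
constant speed with $\sigma(0)=\sigma'(0)$, then $\dd(\sigma(l),\sigma'(l))/l$ is a non-decreasing function of
$l>0$. \qed
\end{itemize}
\end{lemma}

These are, in this order, Corollary~1.6, Corollary~1.9, Proposition~1.8 combined with (ii), and a result of
Section~2 of \cite{parreau}.

\subsection{Generalized polygons}

We identify a \emph{generalized $n$-gon} with its incidence graph: a bipartite graph of diameter $n$ and girth
$2n$ in which all vertices have valency at least two. The vertices are called \emph{elements} (\emph{points} or
\emph{lines}, according to the bipartition), and $x\inc y$ means that $x$ and $y$ are neighbours, or
\emph{incident}. The circuits of length $2n$ are the \emph{apartments}. A path $x_0\inc x_1\inc\cdots\inc x_k$
\emph{stammers} if $x_{i-1}=x_{i+1}$ for some $0<i<k$. In this language, $\Lambda_\infty$ is a generalized
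$n$-gon.

\subsection{Generalized polygons with (non-discrete) valuation}

Let $u$ assign a value $u(x,y)\in\R^+\cup\{\infty\}$ to any two elements $x,y$ of a generalized $n$-gon which
have a common neighbour. Following \cite{SVM1}, we say that $u$ is a \emph{valuation} with \emph{weight sequence}
$(a_1,\dots,a_{n-1},a_{n+1},\dots,a_{2n-1})$ if it has these four properties.
\begin{itemize}
\item[(U1)] Every element has neighbours $x,y$ with $u(x,y)=0$.
\item[(U2)] The value $u(x,y)$ is infinite precisely when $x=y$.
\item[(U3)] If $x,y,z$ have a common neighbour and $u(x,y)<u(y,z)$, then $u(x,z)=u(x,y)$.
\item[(U4)] Every closed path $x_0\inc x_1\inc\cdots\inc x_{2n}=x_0$ satisfies
\[
\sum_{i=1}^{n-1}a_i\,u(x_{i-1},x_{i+1})=\sum_{i=n+1}^{2n-1}a_i\,u(x_{i-1},x_{i+1}).
\]
\end{itemize}

\subsection{Main Result}

For $\alpha\in\Lambda$ and elements $x,y$ of $\Lambda_\infty$ with a common neighbour, let $u_\alpha(x,y)$ be the
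length of $x_\alpha\cap y_\alpha$.

\begin{Theorem}[Struyve and Van Maldeghem \cite{SVM1}]
For every point $\alpha$ of a two-dimensional $\R$-building $(\Lambda,\cF)$, the function $u_\alpha$ is a
valuation on the generalized $n$-gon $\Lambda_\infty$, with weights $a_i=|\sin(i\pi/n)|$.
\end{Theorem}

\section{Proof of the main result}

By (A2), two sector-panels with source $\alpha$ meet in a closed initial segment of both. This segment is
unbounded only if they coincide, which gives (U2). If $y_\alpha$ and $z_\alpha$ still agree beyond the point
where $x_\alpha$ leaves $y_\alpha$, then $x_\alpha$ leaves $z_\alpha$ at that same point, which gives (U3). For
(U1), let $z$ be an element and let $\Sigma$ be an apartment containing $z_\alpha$. The two neighbours $x,y$ of
$z$ in $\Sigma_\infty$ yield distinct rays $x_\alpha,y_\alpha$ in the plane $\Sigma$, so $u_\alpha(x,y)=0$.

Now consider a closed path as in (U4), with halves $(x_0,\dots,x_n)$ and $(x_{2n},\dots,x_n)$. If both halves
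stammer, then both sides of (U4) are infinite. Otherwise, since the girth is $2n$, the elements $x_0$ and $x_n$
are at distance $n$, and the halves either coincide or form an apartment. If they coincide, then (U4) holds
because $a_i=a_{2n-i}$.

So we may assume that the $x_i$ form an apartment $\Sigma_\infty$. We read indices modulo $2n$ and put
$u_i=u_\alpha(x_{i-1},x_{i+1})<\infty$. Identify $\Sigma$ isometrically with $\R^2$ in such a way that $x_i$ is
the direction of the ray $\R^+e_i$, where
\[
e_i=\bigl(\cos(i\pi/n),\,\sin(i\pi/n)\bigr).
\]
Let $Q_i=\R^+e_i+\R^+e_{i+1}$, and let $C_i$ be the sector with source $\alpha$ asymptotic to $Q_i$. We
parametrize $C_i$ by the isometry $\phi_i:Q_i\to C_i$ which takes $\R^+e_k$ to $(x_k)_\alpha$ for $k=i,i+1$.

The first lemma defines the vertices of our polygon.

\begin{lemma}\label{lemma:vertex}
There is a unique $p_i\in\R^2$ such that $\phi_i(w)=p_i+w$ for all $w$ in some subsector of $Q_i$.
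\end{lemma}
\proof By Lemma~\ref{lemma:basic}(i), there is a $z\in Q_i$ with $\phi_i(z)\in\Sigma$. By
Lemma~\ref{lemma:basic}(ii), $\phi_i$ maps $z+Q_i$ onto $\phi_i(z)+Q_i$, and it preserves the direction of each
of the two sector-panels. Hence it acts on $z+Q_i$ as the translation by $p_i=\phi_i(z)-z$. Uniqueness holds
because any two subsectors of $Q_i$ meet. \qed

Thus $p_i$ is the image of $\alpha$ under the retraction onto $\Sigma$ centred at the chamber $\{x_i,x_{i+1}\}$.
The next lemma says that two consecutive retractions agree at the point where $(x_{i-1})_\alpha$ and
$(x_{i+1})_\alpha$ separate.

\begin{lemma}\label{lemma:side}
For every $i$ we have $p_{i-1}+u_ie_{i-1}=p_i+u_ie_{i+1}$.
\end{lemma}
\proof Let $q$ be the left hand side minus the right hand side, and let
$\beta=\phi_{i-1}(u_ie_{i-1})=\phi_i(u_ie_{i+1})$ be the last common point of $(x_{i-1})_\alpha$ and
$(x_{i+1})_\alpha$. Let $D\subseteq C_{i-1}$ and $D'\subseteq C_i$ be the subsectors with source $\beta$. With
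$v=e_{i-1}+e_i$ and $v'=e_i+e_{i+1}$, their bisectors are the rays
\[
\sigma(l)=\phi_{i-1}(u_ie_{i-1}+lv),\qquad \sigma'(l)=\phi_i(u_ie_{i+1}+lv'),\qquad l\in\R^+.
\]
We evaluate $g(l)=\dd(\sigma(l),\sigma'(l))/l$ for small and for large $l$.

The sectors $D$ and $D'$ share the sector-panel $(x_i)_\beta$, while their other sector-panels meet only in
$\beta$. Near $\beta$ they lie in one plane, by Lemma~\ref{lemma:basic}(iii). So in that plane they lie on
opposite sides of their common sector-panel, just as $Q_{i-1}$ and $Q_i$ do. Hence
\[
g(l)=|v-v'|\quad\mbox{for small } l>0.
\]
Since $v$ and $v'$ are interior to $Q_{i-1}$ and $Q_i$, respectively, Lemma~\ref{lemma:vertex} gives
\[
g(l)=|v-v'+q/l|\quad\mbox{for large } l.
\]
So $g$ has the same limit at $0$ and at $\infty$. It is non-decreasing by Lemma~\ref{lemma:basic}(iv), and hence
constant. Squaring yields $|q|^2+2l\langle q,v-v'\rangle=0$ for all large $l$, and therefore $q=0$. \qed

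We now go once around the apartment:
\[
0=\sum_{i=1}^{2n}(p_i-p_{i-1})=\sum_{i=1}^{2n}u_i\,(e_{i-1}-e_{i+1}).
\]
The first coordinate of $e_{i-1}-e_{i+1}$ is $2\sin(\pi/n)\sin(i\pi/n)$, so
\[
\sum_{i=1}^{2n}\sin(i\pi/n)\,u_i=0.
\]
The coefficient of $u_i$ is $a_i$ for $0<i<n$, it is $-a_i$ for $n<i<2n$, and it vanishes for $i=n$ and $i=2n$.
This is (U4), and the Main Result is proved. \qed

\begin{remark}\label{remark}\em
The CAT(0) inequality in the proof of Lemma~\ref{lemma:side} can be replaced by axiom (A5$'$) and Brouwer's
fixed point theorem, as follows. Taking $\beta$ as base point replaces $p_{i-1}$ and $p_i$ by the two sides of
the identity. So we may assume that $\alpha=\beta$, and we must show that $p_{i-1}=p_i$.

The maps $\phi_k$ fit together to a continuous map $\phi:\Sigma\to\Lambda$, and by Lemma~\ref{lemma:vertex} there
is a constant $K$ with $\dd(\phi(w),w)\le K$ for all $w$. Given $\xi\in\Sigma$, take $\rho$ as in (A5$'$). The
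map $w\mapsto\xi+w-\rho(\phi(w))$ sends the closed disc of radius $K$ about $\xi$ into itself, and a fixed point
$w$ satisfies $\phi(w)=\xi$. Hence the $C_k$ cover $\Sigma$ (a known fact, compare the finite cover properties in
\cite{BS}).

For large $l$, the segment $[lv,lv']$ of $\Sigma$ is at distance more than $K$ from every $Q_k$ with
$k\ne i-1,i$, so it is covered by the closed sets $C_{i-1}$ and $C_i$. For the same reason $lv\in C_{i-1}$ and
$lv'\in C_i$. By connectedness, the segment meets $C_{i-1}\cap C_i$. This intersection is star-shaped about
$\alpha$ by (A2), and we saw that it agrees with $(x_i)_\alpha$ near $\alpha$, so it equals $(x_i)_\alpha$. Thus
$\phi(z)\in\Sigma$ for some $z\in\R^+e_i$, and the proof of Lemma~\ref{lemma:vertex} gives
$p_{i-1}=\phi(z)-z=p_i$.
\end{remark}

\section{The discrete case}

We have not assumed that $\Lambda$ is discrete or metrically complete, that $\Lambda_\infty$ is thick, or that
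$\cF$ is maximal. For simplicial affine buildings one has $n\in\{3,4,6\}$, and the integral weights of \cite{Mal}
are recovered by the rescaling described in \cite[Section~4]{SVM1}. For $n=3$ all weights are already equal. For
$n=4$ or $n=6$, divide $u_\alpha$ by $2\cos(\pi/n)$ on the pairs of elements of one type. If $x_0$ is of that
type, then $(a_1,\dots,a_{n-1})$ becomes proportional to $(1,1,1)$ or $(1,1,2,1,1)$, respectively. If $x_0$ is of
the other type, it becomes proportional to $(1,2,1)$ or $(1,3,2,3,1)$.

\begin{thebibliography}{99}

\bibitem{arthur}
J.~Arthur, The characters of discrete series as orbital integrals, \emph{Invent. Math.} \textbf{32} (1976),
205--261.

\bibitem{BS}
C.~D.~Bennett and P.~N.~Schwer, with an appendix by K.~Struyve, On axiomatic definitions of non-discrete affine
buildings, arXiv:1003.3050.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Grundlehren Math. Wiss.
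\textbf{319}, Springer, 1999.

\bibitem{ehrig}
M.~Ehrig, MV-polytopes via affine buildings, arXiv:0903.3744.

\bibitem{kamnitzer}
J.~Kamnitzer, Mirkovi\'c--Vilonen cycles and polytopes, \emph{Ann. of Math.} \textbf{171} (2010), 245--294.

\bibitem{parreau}
A.~Parreau, Immeubles affines: construction par les normes et \'etude des isom\'etries, in
\emph{Crystallographic Groups and their Generalizations (Kortrijk, 1999)}, Contemp. Math. \textbf{262}, Amer.
Math. Soc., 2000, 263--302.

\bibitem{triples}
A.~Parreau, On triples of ideal chambers in $A_2$-buildings, arXiv:1504.00285.

\bibitem{SVM1}
K.~Struyve and H.~Van Maldeghem, Generalized polygons with non-discrete valuation defined by two-dimensional
affine $\R$-buildings, arXiv:0909.4962.

\bibitem{SVM2}
K.~Struyve and H.~Van Maldeghem, Two-dimensional affine $\R$-buildings defined by generalized polygons with
non-discrete valuation, arXiv:0909.4967.

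\bibitem{tits}
J.~Tits, Immeubles de type affine, in \emph{Buildings and the Geometry of Diagrams}, Lecture Notes in Math.
\textbf{1181}, Springer, 1986, 159--190.

\bibitem{Mal}
H.~Van Maldeghem, Generalized polygons with valuation, \emph{Arch. Math.} \textbf{53} (1989), 513--520.

\end{thebibliography}

\end{document}
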